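\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theo}[propo]{Theorem}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}

\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of the criterion for weight zero]{A short proof of the
Baranov--Zalesski criterion for weight zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group in characteristic $p>0$. Baranov and Zalesski
determined when an irreducible $G$-module with exactly two tensor factors has weight zero.
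We give a short proof of their criterion for all types and all $p$. It needs no computation
with inverse Cartan matrices, and it does not rely on Premet's theorem on the weights of
$p$-restricted modules: the required case of that theorem is proved directly, by induction
on the rank.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic $0$, the dominant weights of an irreducible representation of a simple
algebraic group are all the dominant weights below the highest one. In characteristic $p>0$
this remains true for $p$-restricted highest weights, by theorems of Suprunenko \cite{Su}
for type $A$ and Premet \cite{Pr} in general. A few cases with $p=2,3$ have to be excluded,
and these were studied by Zalesski \cite{z09}. For other highest weights the weight system
can have gaps, and even the following question is difficult.

\medskip
\noindent
{\bf Problem.} Which irreducible modules of a simple algebraic group in characteristic
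$p>0$ have weight $0$?
\medskip

Baranov and Zalesski \cite{BZ} answered it for modules with exactly two tensor factors.
Our purpose is to give a simpler proof of their result.

Let $G$ be simple and simply connected of rank $n$, with fundamental weights
$\om_1,\dots,\om_n$ numbered as in \cite{Bo}. Let $e(G)\in\{1,2,3\}$ be the largest ratio
of the squared lengths of two roots. We write $V_\lam$ for the irreducible module of highest
weight $\lam$, and $V_{\lam^*}$ for its dual. Elements of the root lattice are called
\emph{radical}. The dominant weights $\sum a_j\om_j$ with $a_n=0$ form the set $\Omega_0^+$.
If $\lam$ is a weight of $B_n$, then $\lam^C$ is the weight of $C_n$ with the same
coefficients $a_j$.

Let $V$ be an irreducible $G$-module which is a tensor product of two non-trivial
tensor-indecomposable modules. As in \cite{BZ}, we write it in the form
\begin{equation}\label{eV}
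V=V_{p^k\lam_0}\otimes V_{p^{k+i}\lam_1},\qquad\text{and put}\quad \lam=\lam_0+p^i\lam_1 .
\end{equation}
Here $k,i\ge0$, and $\lam_0,\lam_1$ are non-zero $p$-restricted weights. If $p=e(G)$, each
of $\lam_0,\lam_1$ is supported on simple roots of a single length. The value $i=0$ occurs
only if $p=e(G)$ and these two lengths differ; for $B_n$ and $C_n$ we then take
$\lam_1=\om_n$. See \cite[Theorem 41 and its Corollary]{St} and \cite[1.6]{Se}.
The next two statements are Theorems 1.1 and 1.2 of \cite{BZ}.

\begin{theo}\label{tA}
Let $V$ be as in \eqref{eV}, with $p>2$ if $G$ is $B_n$, $C_n$ or $G_2$. Then $0$ is a
weight of $V$ exactly when $\lam$ is radical and one of the following holds:
\begin{itemize}
\item[$(1)$] $\lam_1$ is radical;
\item[$(2)$] there is a minuscule weight $\om_j$ with $\lam_1\succeq\om_j$ and
$\lam_0^*\succeq p^i\om_j$.
\end{itemize}
The last relation may be replaced by the inequality $(\lam_0^*,\om_j)\ge p^i(\om_j,\om_j)$.
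\end{theo}

\begin{theo}\label{tB}
Let $V$ be as in \eqref{eV}, where $p=2$ and $G$ is $B_n$, $C_n$ or $G_2$. Then $0$ is a
weight of $V$ exactly when $\lam$ is radical and one of the following holds:
\begin{itemize}
\item[$(1.1)$] $G=C_n$, $\lam_0\in\Omega_0^+$, $\lam_1=\om_n$ and $\lam_0\succeq2^i\om_n$
(that is, $(\lam_0,\om_n)\ge2^in$);
\item[$(1.2)$] $G=C_n$, $i\ge1$, $\lam_0,\lam_1\in\Omega_0^+$ and $\lam_1$ is radical;
\item[$(1.3)$] $G=C_n$, $i\ge1$, $\lam_0,\lam_1\in\Omega_0^+$, $\lam_1\succeq\om_1$ and
$\lam_0\succeq2^i\om_1$ (that is, $(\lam_0,\om_1)\ge2^i$);
\item[$(2.1)$] $G=B_n$, $i\ge1$, $\lam_0\in\Omega_0^+$, $\lam_1=\om_n$, the weight
$\lam_0^C+2^{i-1}\om_n^C$ is radical and $\lam_0^C\succeq2^{i-1}\om_n^C$;
\item[$(2.2)$] $G=B_n$, $i\ge1$, $\lam_0,\lam_1\in\Omega_0^+$, and $\lam_0^C+2^i\lam_1^C$ is
radical and satisfies $(1.2)$ or $(1.3)$;
\item[$(3.1)$] $G=G_2$, $i\ge1$, $\lam_0\ne\om_1$ and $\lam_1\ne\om_1$;
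\item[$(3.2)$] $G=G_2$, $i=1$, $\lam_0=\om_1+\om_2$ and $\lam_1=\om_1$.
\end{itemize}
\end{theo}

Theorem \ref{tA} follows in a few lines from two facts when $p>e(G)$. The first is
\cite[Theorem 1.3]{BZ} for dominant weights, and the second is a special case of Premet's
theorem. We prove both.

\begin{propo}\label{pC}
Let $\om$ be a dominant weight and $m\ge0$ an integer such that $\om-m\om_j$ is radical.
Then $\om\succeq m\om_j$ is equivalent to $(\om,\om_j)\ge m(\om_j,\om_j)$.
\end{propo}

\begin{propo}\label{pD}
Let $p>e(G)$, let $\om$ be $p$-restricted, let $\si$ be zero or minuscule, and let $i\ge0$.
If $p^i\si\preceq\om$, then $p^i\si$ is a weight of $V_\om$.
\end{propo}

The proof in \cite{BZ} has three main ingredients. The first is an inequality between entries
of the inverse Cartan matrix, which is computed for each classical type and checked by
inspection for the exceptional types. We replace it by a three-line argument
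(Section \ref{s3}). The second is Premet's theorem, which is quoted there. We obtain
Proposition \ref{pD} from the classical theorems of Steinberg, Curtis and Smith, by moving a
weight along the highest root until it reaches, or nearly reaches, a face of the weight
polytope (Section \ref{s4}). The third consists of results of \cite{z09} for small $p$.
We get what is needed by restricting to a simply laced subgroup (Section \ref{s6}).
A reader who prefers to quote Premet's theorem, as \cite{BZ} does, can omit
Section \ref{s4} altogether.

\medskip
{\it Notation.} We denote by $R$ the root system of $G$ with respect to a maximal torus $T$,
by $R^+$ the set of positive roots, by $\al_j$, $j\in I=\{1,\dots,n\}$, the simple roots, and
by $\theta$ the highest root. If $e(G)=1$, all roots count as long. The coefficient of $\al_j$
in a root $\be$ is $[\be]_j$. The inner product and the vectors $\ep_j$ are those of \cite{Bo}.
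We put $\pa{\mu}{\be}=2(\mu,\be)/(\be,\be)$ and $\supp\mu=\{j\in I:(\mu,\al_j)\ne0\}$.
The relation $\mu\preceq\nu$ means that $\nu-\mu$ is a sum, possibly empty, of simple roots.
A dominant weight $\om$ is $p$-restricted if $\pa{\om}{\al_j}<p$ for all $j$.

For $\be\in R^+$, the root elements $x_\be(s)$ and $x_{-\be}(s)$ act on a module as
$\sum_r s^re_\be^{(r)}$ and $\sum_r s^rf_\be^{(r)}$. Thus $f_\be=f_\be^{(1)}$ is a root vector
of the Lie algebra of $G$. For $J\subseteq I$, the roots $\al_j$, $j\in J$, generate a
subsystem $R_J$. The corresponding semisimple, simply connected subgroup is $G_J$, and $w_J$
is the longest element of its Weyl group. Elements of the Weyl group act on modules through
fixed representatives.

\section{Preliminaries}

We use the following standard facts.

\begin{theo}[Steinberg, {\cite[II.3.17]{Ja}}]\label{st}
If $\om'$ is $p$-restricted and $\om''$ is dominant, then
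$V_{\om'+p\om''}\cong V_{\om'}\otimes V_{p\om''}$. The module $V_{p\om''}$ is the Frobenius
twist of $V_{\om''}$, so its weights are those of $V_{\om''}$ multiplied by $p$, and every
$f_\be$ acts on it as zero.
\end{theo}

In particular, we may and do assume that $k=0$ in \eqref{eV}.

\begin{theo}[Curtis, {\cite[II.3.10, II.3.15]{Ja}}]\label{cu}
If $\om$ is $p$-restricted, then $V_\om$ is generated by a highest weight vector under the
operators $f_\be$, $\be\in R^+$. The vectors killed by all these operators form the lowest
weight space.
\end{theo}

\begin{theo}[Smith, {\cite[II.2.11]{Ja}}]\label{sm}
Let $V_\om^J$ be the sum of the weight spaces of $V_\om$ for the weights in
$\om+\mathbb ZR_J$. Then $V_\om^J$ is the irreducible $G_J$-module whose highest weight is
the restriction of $\om$.
\end{theo}

Restriction of weights to $G_J$ is injective on each coset of $\mathbb ZR_J$, so we denote a
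weight and its restriction by the same letter.

Each coset of the root lattice has a least dominant weight with respect to $\preceq$. This
weight is $0$ for the root lattice itself, and is the unique minuscule fundamental weight in
the coset otherwise \cite[\S1]{Ste}.

Finally, let $\de\in R^+$. A non-zero vector $x$ of weight $\nu$ is \emph{$\de$-primitive}
if $e_\de^{(r)}x=0$ for all $r>0$. In that case $N=\pa{\nu}{\de}\ge0$, and the commutation
formula for $SL_2$ gives
\begin{equation}\label{sl2}
e_\de^{(r)}f_\de^{(r)}x=\binom Nr x\qquad(r\ge0).
\end{equation}

\section{An observation on weight lattices}\label{s3}

The following lemma holds for every root system, irreducible or not. It is known: see, for
example, Leigh \cite[Lemma 1.1]{Le}. We prove it by the familiar device of separating
positive and negative coefficients.

\begin{lemma}\label{dom}
Let $\om$ be dominant and let $\om-\mu=\sum c_j\al_j$ with $c_j\in\mathbb R$. If $c_j\ge0$
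for all $j\in\supp\mu$, then $c_j\ge0$ for all $j$.
\end{lemma}

\begin{proof}
Write $\om-\mu=\xi-\eta$, where $\xi=\sum_{c_j>0}c_j\al_j$ and $\eta=\sum_{c_j<0}|c_j|\al_j$.
Then $(\mu,\eta)=0$ and $(\om,\eta)\ge0$. Also $(\xi,\eta)\le0$, since $(\al_j,\al_l)\le0$ for
$j\ne l$. Hence $(\eta,\eta)=(\xi,\eta)-(\om,\eta)\le0$, and $\eta=0$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{pC}}]
The coefficient of $\al_j$ in $\om-m\om_j$ is a positive multiple of $(\om-m\om_j,\om_j)$.
Apply Lemma \ref{dom} with $\mu=m\om_j$.
\end{proof}

\begin{remar}
Take $\om=\om_l$ and $\mu=\frac{(\om_l,\om_j)}{(\om_j,\om_j)}\om_j$ in Lemma \ref{dom}. Then
$c_j=0$, so $(\om-\mu,\om_r)\ge0$ for all $r$. This is the inequality
$(\om_l,\om_r)(\om_j,\om_j)\ge(\om_l,\om_j)(\om_j,\om_r)$ of \cite[Proposition 1.4]{BZ}.
Note also that $\om$ has to be dominant in Proposition \ref{pC}, as $\om=m\om_1-\al_2$, $j=1$
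shows. This hypothesis is not stated in \cite[Theorem 1.3(1)]{BZ}, but it holds wherever that
result is applied.
\end{remar}

\section{Weights of restricted modules}\label{s4}

In this section we prove Proposition \ref{pD}. Throughout, $\om$ is $p$-restricted and $v$ is
a highest weight vector of $V_\om$. A non-zero vector $x$ of weight $\nu$ is called
\emph{$\de$-full} if
$$
f_\de^{(r)}x\ne0\qquad\text{for } 0\le r\le\pa{\nu}{\de}.
$$
For a $\de$-primitive vector, this says that it generates a Weyl module for the corresponding
$SL_2$. (In type $A$, Weyl submodules in restrictions to Levi subgroups were studied by
Shchigolev \cite{Sh}.) Our argument rests on the following remark.

\begin{lemma}\label{step}
Let $\be\ne\de$ be positive roots with $\de$ long and $(\be,\de)\ge0$. If $x$ is
$\de$-primitive and $f_\be x$ is $\de$-full, then $x$ is $\de$-full.
\end{lemma}

\begin{proof}
Let $x$ have weight $\nu$, and put $N=\pa{\nu}{\de}$. As $\de$ is long, $\pa{\be}{\de}\le1$
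and no $a\be+b\de$ with $a,b\ge1$ is a root. Therefore
$f_\be f_\de^{(r)}x=f_\de^{(r)}f_\be x\ne0$ for $0\le r\le N-1$. For $r=N$ use \eqref{sl2}.
\end{proof}

Let $x\in V_\om^J$ be a non-zero weight vector. Apply operators $f_\be$ with
$\be\in R_J\cap R^+$ to it for as long as the result can be kept non-zero. By Theorems
\ref{cu} and \ref{sm}, this gives a chain
\begin{equation}\label{chain}
x=x_0,\quad x_1=f_{\be_1}x_0,\quad\dots,\quad x_s=f_{\be_s}x_{s-1}
\qquad(\be_1,\dots,\be_s\in R_J\cap R^+)
\end{equation}
in which $x_s$ is a non-zero multiple of $w_Jv$.

\begin{lemma}\label{face}
Let $J\subset I$, and let $\de\in R^+\setminus R_J$ be long. Then every non-zero weight vector
$x\in V_\om^J$ is $\de$-full.
\end{lemma}

\begin{proof}
All vectors in \eqref{chain} are $\de$-primitive, because $\de\notin R_J$. Applying
Lemma \ref{step} along the chain, from $x_s$ back to $x_0$, we obtain:
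\begin{itemize}
\item[$(*)$] if $(\de,\al_j)\ge0$ for all $j\in J$ and $v$ is $w_J\de$-full, then $x$ is
$\de$-full.
\end{itemize}
The first hypothesis of $(*)$ can be achieved by conjugating $\de$ and $x$ under the Weyl group
of $G_J$, which preserves $R^+\setminus R_J$ and $V_\om^J$. So it suffices to show that $v$ is
$\de$-full for every long $\de\in R^+$.

We use induction on the height of $\de$. If $\de$ is simple, then $\pa{\om}{\de}<p$ and
\eqref{sl2} applies. Otherwise choose $j$ with $(\de,\al_j)>0$. Then $w_{\{j\}}\de$ is a long
positive root of smaller height, and we apply $(*)$ with $J=\{j\}$ and $x=v$.
\end{proof}

For the induction on the rank we need a class of weights that is stable under adding $\theta$
and under restriction to $G_J$. Call $j\in I$ \emph{good} if $[\be]_j\le1$ for every positive
root $\be\ne\theta$. Call a dominant weight $\mu$ \emph{admissible} if, for each
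$j\in\supp\mu$, either $j$ is good, or $G=B_n$, $j=n$ and $\pa{\mu}{\al_n}$ is odd.
We note three properties.
\begin{itemize}
\item[(a)] Every $j\in\supp\theta$ is good, since $[\be]_j\le\pa{\be}{\theta}\le1$ for positive
$\be\ne\theta$. Hence $\mu+\theta$ is admissible if $\mu$ is.
\item[(b)] If $J\ne I$, then $\theta\notin R_J$. Hence an admissible weight restricts to an
admissible weight of each simple factor of $G_J$.
\item[(c)] If $j$ is good and $[\theta]_j\ge2$, then $[\theta]_j=2$ and $\supp\theta=\{j\}$.
Indeed, $\theta-\al_l$ is a positive root for every $l\in\supp\theta$.
\end{itemize}

\begin{theo}\label{adm}
Let $p>e(G)$. Every admissible weight $\mu\preceq\om$ is a weight of $V_\om$.
\end{theo}

\begin{proof}
We use induction on the rank. An irreducible $G_J$-module is a tensor product of irreducible
modules for the simple factors, so the theorem is available for $G_J$ whenever $J\ne I$
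(trivially so for $J=\emptyset$).

Let $t\ge0$ be the largest integer with $\nu=\mu+t\theta\preceq\om$, and write
$\om-\nu=\sum c_l\al_l$. Since $t\le\pa{\nu}{\theta}$, the operator $f_\theta^{(t)}$ sends any
$\theta$-full vector of weight $\nu$ to a non-zero vector of weight $\mu$. In the first two
cases we find such a vector.

\smallskip
\emph{Case $1$: $c_j=0$ for some $j$.} Put $J=I\setminus\{j\}$. By (a), (b), Theorem \ref{sm}
and induction, $V_\om^J$ has a non-zero vector of weight $\nu$. It is $\theta$-full by
Lemma \ref{face}.

From now on, $c_l\ge1$ for all $l$.

\smallskip
\emph{Case $2$: $G=B_n$, $\pa{\mu}{\al_n}$ is odd and $c_n=1$.} Put $J=I\setminus\{n\}$, and
recall that $\ep_1=\al_1+\dots+\al_n$, $\al_n=\ep_n$ and $\theta=\ep_1+\ep_2$. The dominant
weight $\nu+\ep_1\preceq\om$ lies in $\om+\mathbb ZR_J$, and all indices are good for
$G_J=A_{n-1}$. By induction, $V_\om^J$ has a non-zero vector $x$ of weight $\nu+\ep_1$.

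Take a chain \eqref{chain} for $x$ and put $y_r=f_{\ep_1}x_r$. No $\ep_1+\be_r$ is a root, so
$y_r=f_{\be_r}y_{r-1}$. Roots pair evenly with $\al_n$, so $\pa{\om}{\al_n}$ is odd, and
$f_{\ep_n}v\ne0$ by \eqref{sl2}. This vector lies in $V_\om^{\{n\}}$, so it is
$(\ep_{n-1}+\ep_n)$-full by Lemma \ref{face}. Applying $w_J$, which reverses the order of the
$\ep_l$, we see that $y_s$ is $\theta$-full. All $y_r$ are $\theta$-primitive, because
$[\ep_1]_n<[\theta]_n$. By Lemma \ref{step}, the vector $y_0$, of weight $\nu$, is
$\theta$-full.

\smallskip
\emph{Case $3$: the remaining case.} As $\nu+\theta\not\preceq\om$, Lemma \ref{dom} gives
$j\in\supp(\nu+\theta)$ with $c_j<[\theta]_j$. Any such $j$ is good, by (a) and because Case 2
is excluded. By (c), $c_j=1$ and $\supp\theta=\{j\}$. In particular $j$ is unique. Putting
$J=I\setminus\{j\}$, we get
\begin{equation}\label{room}
c_l\ge[\theta]_l\qquad\text{for all } l\in J\cap\supp\mu .
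\end{equation}
Let $A$ be the span of the root vectors $f_\ga$ with $[\ga]_j=1$. This is a $G_J$-submodule of
the Lie algebra of $G$. The long root $\theta$ is orthogonal to $R_J$, so $f_\theta^{(t)}$
commutes with $G_J$, and
$$
A\otimes V_\om^J\longrightarrow V_\om,\qquad a\otimes x\longmapsto f_\theta^{(t)}ax
$$
is a homomorphism of $G_J$-modules. Let $Y$ be its image. We shall find $\mu$ in an irreducible
quotient of $Y$.

First we show that $Y\ne0$. We have $\pa{\om}{\theta}=\pa{\mu}{\theta}+2t+1>2t$. So
$y=f_\theta^{(t)}w_Jv$ is non-zero by Lemma \ref{face}, and its weight pairs positively with
$\theta$. Thus $y$ is not a lowest weight vector of $V_\om$. The $f_{\al_l}$ generate all the
$f_\be$ under brackets, as the structure constants have absolute value at most $e(G)<p$.
Hence $f_{\al_l}y\ne0$ for some $l$, by Theorem \ref{cu}. But
$f_{\al_l}y=f_\theta^{(t)}f_{\al_l}w_Jv$, which is zero for $l\in J$ and lies in $Y$ for $l=j$.

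Let $U$ be an irreducible quotient of the $TG_J$-module $Y$, with highest weight $\kappa$.
We claim that $\kappa$ is $p$-restricted for $G_J$. Put $\overline U=U/\sum f_\be U$, where
$\be$ runs over $R_J\cap R^+$. Since $a\otimes f_\be x=f_\be(a\otimes x)-[f_\be,a]\otimes x$,
Theorem \ref{cu} for $G_J$ shows that $\overline U$ is spanned by the image of $A\otimes v$.
So every weight of $\overline U$ has the form $\om-t\theta-\ga$, where $\ga$ is a root with
$[\ga]_j=1$. In particular, $\kappa=\om-t\theta-\ga$ for one such $\ga$. Suppose that
$b=\lfloor\pa{\kappa}{\al_l}/p\rfloor\ge1$ for some $l\in J$. Write $U=U'\otimes U''$ as in
Theorem \ref{st}. The $f_\be$ kill $U''$, so $\overline U=\overline{U'}\otimes U''$.
Reflecting the highest weight of $U''$ in $\al_l$, we see that $\kappa-pb\al_l$ is also a
weight of $\overline U$. Then $\ga$ and $\ga+pb\al_l$ are both roots. This is impossible, as a
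root string has at most $e(G)+1\le p$ terms. The claim follows.

Finally, $\kappa-\mu=\sum_{l\in J}(c_l-[\ga]_l)\al_l$ and $[\ga]_l\le[\theta]_l$. So
\eqref{room} and Lemma \ref{dom}, applied to $R_J$, give $\mu\preceq\kappa$ for $G_J$.
By induction $\mu$ is a weight of $U$, and hence of $V_\om$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{pD}}]
It suffices to check that $p^i\si$ is admissible. This is clear for $\si=0$, so let
$\si=\om_j$ be minuscule. If $e(G)=1$, then $[\theta]_j=\pa{\om_j}{\theta}=1$, so $j$ is good.
Otherwise either $G=C_n$ and $j=1\in\supp\theta$, or $G=B_n$, $j=n$ and $p^i$ is odd.
\end{proof}

\begin{remar}
The statement of Theorem \ref{adm} is contained in \cite[Theorem 1]{Pr}. We have not compared
the argument above with the proof given there, and claim no priority for its individual steps.
The way restrictedness is obtained in Case 3 is close in spirit to the use of weakly maximal
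vectors in tensor products, for which see Gruber \cite{Gr}.
\end{remar}

\section{Occurrence of weight zero}

The next lemma serves for both main theorems.

\begin{lemma}\label{crit}
Let $V$ be as in \eqref{eV}. Suppose that
\begin{itemize}
\item[(i)] $V_{\lam_1}$ has a least dominant weight $\si$, which is zero or fundamental;
\item[(ii)] if $p^i\si\preceq\lam_0^*$, then $p^i\si$ is a weight of $V_{\lam_0^*}$.
\end{itemize}
Then $V$ has weight $0$ if and only if $p^i\si\preceq\lam_0^*$. This holds if and only if
$\lam$ is radical and $(\lam_0^*,\si)\ge p^i(\si,\si)$.
\end{lemma}

\begin{proof}
The module $V$ has weight $0$ precisely when $p^i\tau$ is a weight of $V_{\lam_0^*}$ for some
weight $\tau$ of $V_{\lam_1}$. Using the Weyl group we may take $\tau$ dominant, and then
$p^i\si\preceq p^i\tau\preceq\lam_0^*$. Conversely, if $p^i\si\preceq\lam_0^*$, then
$\tau=\si$ works by (ii).

Modulo the root lattice we have $\lam_0^*\equiv-\lam_0$ and $\si\equiv\lam_1$, so
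$\lam_0^*-p^i\si\equiv-\lam$. The last assertion now follows from Proposition \ref{pC} if
$\si\ne0$, and from Lemma \ref{dom} with $\mu=0$ if $\si=0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{tA}} for $p>e(G)$]
Let $\si$ be the least dominant weight in the coset of $\lam_1$. By Proposition \ref{pD},
applied to $\si\preceq\lam_1$ and to $p^i\si$ and $\lam_0^*$, both hypotheses of
Lemma \ref{crit} hold. That lemma gives (1) if $\si=0$, and (2), in both forms, if $\si$ is
minuscule.
\end{proof}

\section{Exceptional cases}\label{s6}

It remains to treat $p\le e(G)$. Suppose first that $p=e(G)$. Then the root subgroups for the
roots of any one length generate a semisimple subgroup $H\supset T$, whose root system consists
of these roots \cite[Ch.~13]{MT}. A highest weight vector of $V_\om$ generates an $H$-module
with an irreducible quotient of highest weight $\om$. As $H$ is simply laced, Theorem \ref{adm}
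applies to this quotient whenever $\om$ is $p$-restricted for $H$. (We pass to the simply
connected cover of $H$ if necessary.) Restriction to these subgroups is a standard method,
see \cite{Se}, and the two lemmas below are contained in results of \cite{z09}.

\begin{lemma}\label{fg}
Let $G$ be $F_4$ or $G_2$ and let $p=e(G)$. If $\om$ is $p$-restricted and supported on simple
roots of one length, then $V_\om$ has weight $0$.
\end{lemma}

\begin{proof}
Let $H$ correspond to that length. For $G=G_2$ we have $H=A_2$, with base $\al_1,\al_1+\al_2$
or $\al_2,3\al_1+\al_2$. The coefficients of $\om$ in the fundamental weights of $H$ are
$(a,a)$, where $a<p$. For $G=F_4$ we have $H=D_4$, with base
$$
\al_3,\ \al_4,\ \al_2+\al_3,\ \al_1+\al_2+\al_3\qquad\text{or}\qquad
\al_2,\ \al_1,\ \al_2+2\al_3,\ \al_2+2\al_3+2\al_4 .
$$
The coefficients of $\om$ are now $(a,b,a,a)$, where $a,b<p$ and $b$ belongs to the central
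node. In all cases $\om$ is $p$-restricted and radical for $H$. Apply Theorem \ref{adm} with
$\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{tA}} for $p\le e(G)$]
Here $G$ and $p$ are as in Lemma \ref{fg}. Both factors of $V$ have weight $0$, and hence so
does $V$. This agrees with the theorem, since all weights of $F_4$ and $G_2$ are radical.
\end{proof}

\begin{lemma}\label{cn}
Let $G=C_n$ and $p=2$, and let $\om\in\Omega_0^+$ be $2$-restricted. If $\mu\preceq\om$ is a
non-negative integral multiple of $\om_1$ or of $\om_n$, then $\mu$ is a weight of $V_\om$.
\end{lemma}

\begin{proof}
The short roots give $H=D_n$, with base $\al_1,\dots,\al_{n-1}$ and
$\al_{n-1}+\al_n=\ep_{n-1}+\ep_n$. Since $(\om,\ep_n)=0$, the weight $\om$ is $2$-restricted
for $H$. Write $\om-\mu=\sum c_l\al_l$. Then $c_{n-1}-2c_n=(\mu,\ep_n)\ge0$, so
$c_{n-1}\ge c_n$, and $\mu\preceq\om$ holds for $H$ as well. Moreover, $\mu$ is admissible for
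$H$: for $n\ge4$ the indices $1$ and $n$ are good, and for $n\le3$ the simple factors of $H$
have type $A$. Apply Theorem \ref{adm}.
\end{proof}

For $p=2$ there is a bijective isogeny $C_n\to B_n$, under which $\om_l$ pulls back to
$2\om_l^C$ for $l<n$, and $\om_n$ to $\om_n^C$ \cite[Theorem 28]{St}. Pulling back preserves
irreducibility, and the presence or absence of weight $0$. In particular, the $C_n$-module
$V_{\om_n}$ comes from the spin module, and its weights are $\pm\ep_1\pm\dots\pm\ep_n$.

\begin{proof}[Proof of Theorem {\rm\ref{tB}}]
In all three types $\lam_0^*=\lam_0$. For $B_n$ and $C_n$, each of $\lam_0,\lam_1$ either
equals $\om_n$ or lies in $\Omega_0^+$.

Let $G=C_n$. If $\lam_0=\om_n$, then $i\ge1$ and no weight of $V_{\lam_0}$ is divisible by $2$,
so $V$ does not have weight $0$. Let $\lam_0\in\Omega_0^+$. If $\lam_1=\om_n$, put $\si=\om_n$.
If $\lam_1\in\Omega_0^+$, let $\si\in\{0,\om_1\}$ be the least dominant weight in its coset.
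By Lemma \ref{cn} and the description of $V_{\om_n}$, the hypotheses of Lemma \ref{crit} hold.
Since $(\om_n,\om_n)=n$ and $(\om_1,\om_1)=1$, the values $\si=\om_n,0,\om_1$ give (1.1), (1.2)
and (1.3), respectively.

Let $G=B_n$. If $\lam_0=\om_n$ or $i=0$, then $\pa{\lam}{\al_n}$ is odd, so $\lam$ is not
radical and $V$ does not have weight $0$. Otherwise $\lam$ is radical, and $V$ pulls back to
the Frobenius twist of an irreducible $C_n$-module. The highest weight of that module is
$\lam_0^C+2^{i-1}\om_n^C$ if $\lam_1=\om_n$, and $\lam_0^C+2^i\lam_1^C$ if
$\lam_1\in\Omega_0^+$. The result for $C_n$ gives (2.1) and (2.2).

Let $G=G_2$, so that $i\ge1$. The weights of $V_{\om_1}$ are the six short roots. The modules
$V_{\om_2}$ and $V_{\om_1+\om_2}$ are the adjoint module and the Steinberg module, and have the
same weights as in characteristic $0$ (see \cite{Lu}). If $\lam_0=\om_1$, then no weight of
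$V_{\lam_0}$ is divisible by $2$, so $V$ does not have weight $0$. Otherwise Lemma \ref{crit}
applies. If $\lam_1\ne\om_1$, then $\si=0$ and we get (3.1). If $\lam_1=\om_1$, then
$\si=\om_1$, and the condition is $(\lam_0,\om_1)\ge2^i(\om_1,\om_1)$. As $(\om_1,\om_1)=2$ and
$(\om_2,\om_1)=3$, this is (3.2).
\end{proof}

\end{document}
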